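\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{The critical point for infinite divisibility of\\ shifted Gaussian squares in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a centered Gaussian vector $G$ in $\R^2$, Marcus and Rosen proved that if $(G+\alpha c)^2$ is not infinitely divisible for every $\alpha$, then it is infinitely divisible exactly when $|\alpha|\le\alpha_0$, for some critical point $0<\alpha_0<\infty$. We give a necessary and sufficient condition for a critical point to exist, for nondegenerate Gaussian vectors of any dimension $n$. We determine $\alpha_0^2$ up to an explicit factor $\kappa\le n/2$, which is optimal, and we find $\alpha_0$ exactly for two families. In one of them $\alpha_0^{-2}$ is the independence number of an arbitrary graph. Hence, in contrast with the centered case, deciding whether a noncentered Gaussian vector has infinitely divisible squares is coNP-hard. The main tool is an inequality between weighted counts of Hamiltonian paths and cycles.
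\end{abstract}

\section{Introduction}

Let $G$ be a centered Gaussian vector in $\R^n$ with nonsingular covariance matrix $\Gamma$, and let $c\in\R^n$. Write
\[
(G+\alpha c)^2=\big((G_1+\alpha c_1)^2,\dots,(G_n+\alpha c_n)^2\big).
\]
Following Marcus and Rosen \cite{MR09}, we call $\alpha_0\in(0,\infty)$ a \emph{critical point} if $(G+\alpha c)^2$ is infinitely divisible exactly when $|\alpha|\le\alpha_0$.

A critical point can exist only if $G^2$ is infinitely divisible. By the theorem of Griffiths and Bapat \cite{Gr,Ba}, this holds if and only if the off-diagonal entries of $A=\Gamma^{-1}$ become nonpositive after the signs of some coordinates of $G$ are changed. Changing the same signs in $c$ leaves $(G+\alpha c)^2$ unchanged. Also, if $A$ is block diagonal, the blocks are independent, and $(G+\alpha c)^2$ is infinitely divisible if and only if each block is. We therefore assume throughout, without loss of generality, that
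\begin{equation}\label{normal}
q_{ij}:=-A_{ij}\ge0\ \text{ for } i\ne j,\quad\text{and the graph }\{ij:q_{ij}>0\}\text{ is connected.}
\end{equation}
Then there is an $\alpha_0\in[0,\infty]$ such that $(G+\alpha c)^2$ is infinitely divisible exactly when $|\alpha|\le\alpha_0$ (Lemma~\ref{criteria}). Put
\[
h=Ac,\qquad P=\{i:h_i>0\},\qquad N=\{i:h_i<0\}.
\]
When $P$ and $N$ are both nonempty, define
\[
w_{ij}=\frac{|h_ih_j|}{q_{ij}}\in(0,\infty]\quad(i\ne j\text{ in }P\cup N),
\qquad w=\max_{i\in P,\ j\in N}w_{ij}.
\]

\subsection*{Previous results}

\begin{itemize}
\item One has $\alpha_0=\infty$ if and only if $P$ or $N$ is empty. This is a reformulation of a theorem of Marcus and Rosen \cite{MR08}, which extends work of Eisenbaum \cite{Ei} and of Eisenbaum and Kaspi \cite{EK}.
\item For $n=2$, Marcus and Rosen \cite[Theorem 1.4]{MR09} proved that $\alpha_0>0$. They did not find its value, and they noted that they could not extend the proof to $n=3$.
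\item Kogan \cite{Ko} obtained the upper bound $\alpha_0^2\le1/(2w)$ in all dimensions, stated for $c=\one=(1,\dots,1)$. In particular $\alpha_0=0$ if $w=\infty$. She left open the existence of critical points in higher dimensions.
\item Zhao \cite[Section 13]{Zh} recently showed that this pairwise condition is sufficient when $P$ or $N$ has a single element. This settles $n\le3$ and the case in which the graph in \eqref{normal} is a tree. Zhao also proved that if $G^2$ is not infinitely divisible, then no shift of $G$ has infinitely divisible squares.
\end{itemize}
To my knowledge, the existence of a critical point has remained open in general when $|P|,|N|\ge2$.

\subsection*{New results}

Suppose $w<\infty$. Call a subset of $P$ or of $N$ \emph{loose} if $w_{ij}>w/3$ for all distinct $i,j$ in it. Let $\kappa_P$ and $\kappa_N$ be the largest sizes of loose subsets of $P$ and of $N$, and put
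\[
\kappa=\min(\kappa_P,\kappa_N).\qquad\text{Thus}\quad 1\le\kappa\le\min(|P|,|N|)\le n/2 .
\]

\begin{theorem}\label{main}
Assume \eqref{normal}, and suppose that $P$ and $N$ are nonempty.
\begin{enumerate}
\item[(i)] A critical point exists if and only if $(\Gamma^{-1})_{ij}\ne0$ for all $i\in P$ and $j\in N$, that is, if and only if $w<\infty$. Otherwise $\alpha_0=0$.
\item[(ii)] If $w<\infty$, then
\[
\frac1{nw}\le\frac1{2\kappa w}\le\alpha_0^2\le\frac1{2w}.
\]
\item[(iii)] If $w<\infty$ and $w_{ij}\le w$ for all distinct $i,j\in P$, then $\alpha_0^2=1/(2w)$. The same holds with $N$ in place of $P$.
\end{enumerate}
\end{theorem}

The new assertions are the existence statement in (i) and the lower bounds in (ii) and (iii). The hypothesis on $P$ in (iii) is vacuous when $|P|=1$, so (iii) contains Zhao's sufficiency result. It also applies to an open set of pairs $(\Gamma,c)$ with $|P|$ and $|N|$ arbitrary. For $n=2$, in the normalization $\Gamma=\left(\begin{smallmatrix}a&1\\1&b\end{smallmatrix}\right)$ of \cite{MR09}, it gives
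\[
\alpha_0^2=\frac{ab-1}{2(c_2-bc_1)(ac_2-c_1)}
\]
whenever the denominator is positive.

The next theorem shows that the lower bound $1/(2\kappa w)$ is attained for every value of $\kappa$. Let $\iota(H)$ denote the independence number of a graph $H$.

\begin{theorem}\label{graph}
Let $H$ be a graph on $\{1,\dots,p\}$ and let $n=2p$. Define the symmetric matrix $A$ by
\[
x^TAx=4\sum_{i\le p<j}(x_i-x_j)^2+24\sum_{ij\in E(H)}(x_i-x_j)^2+2\sum_{i\le p}x_i^2-\sum_{j>p}x_j^2 .
\]
Then $A$ is positive definite. If $G$ has covariance $A^{-1}$ and $c=\one$, then $w=1/2$, $\kappa=\iota(H)$, and
\[
(G+\alpha\one)^2\text{ is infinitely divisible}\iff\alpha^2\le\frac1{\iota(H)}.
\]
\end{theorem}

\begin{corollary}\label{hard}
Given a rational positive definite covariance matrix, it is coNP-hard to decide whether $(G+\one)^2$ is infinitely divisible. For every $\varepsilon\in(0,1)$ it is NP-hard to approximate $\alpha_0^2$ within a factor $n^{1-\varepsilon}$.
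\end{corollary}

The Griffiths--Bapat criterion can be checked in polynomial time. By Theorem~\ref{main}, one can also decide in polynomial time whether a critical point exists, and find $\alpha_0^2$ within a factor $n/2$. We do not give a general formula for $\alpha_0$. Corollary~\ref{hard} shows that there is no formula computable in polynomial time unless $\mathrm P=\mathrm{NP}$.

The proofs of the two theorems do not use the results listed above. In particular, we include a short proof of Kogan's bound.

\section{Reduction to Hamiltonian paths and cycles}

Testing infinite divisibility by the signs of power series coefficients is the method of \cite{Gr,Ba,MR09,Ko}. We use the standard expansion in loops and paths (see \cite{LJ}), with freely chosen diagonal weights.

For $\lambda\in[0,\infty)^n$ let $\Lambda=\operatorname{diag}(\lambda)$ and
$\psi_\alpha(\lambda)=E\exp\big(-\frac12\sum_i\lambda_i(G_i+\alpha c_i)^2\big)$.
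Completing the square gives
\begin{equation}\label{laplace}
2\log\psi_\alpha(\lambda)=F(\lambda)-F(0),\qquad
F(\lambda)=-\log\det(A+\Lambda)+\alpha^2h^T(A+\Lambda)^{-1}h .
\end{equation}
Choose any numbers $q_{ii}\ge0$, and put
\[
Q=(q_{ij}),\qquad \delta_i=A_{ii}+q_{ii},\qquad z_i=\frac1{\delta_i+\lambda_i},\qquad Z=\operatorname{diag}(z).
\]
Then $A+\Lambda=Z^{-1}-Q$ is positive definite. So the symmetric matrix $Z^{1/2}QZ^{1/2}$ has largest eigenvalue less than $1$. Its entries are nonnegative, so its spectral radius is also less than $1$. Hence
\[
F=\sum_i\log z_i+\sum_{m\ge1}\Big(\frac1m\operatorname{tr}(ZQ)^m+\alpha^2h^T(ZQ)^{m-1}Zh\Big).
\]
The series also converges when each $h_i$ is replaced by $|h_i|$, so we may collect monomials:
\begin{equation}\label{series}
F=\sum_i\log z_i+\sum_{k\in\mathbb Z_+^n\setminus\{0\}}f_k\,\frac{z^k}{k!}.
\end{equation}
This power series converges absolutely for $|z_i|\le1/\delta_i$.

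To describe $f_k$, let $V_k$ be a set consisting of $k_i$ labelled copies of each index $i$, and let $m=|V_k|$. If $u,v$ are copies of $i,j$, put $q_{uv}=q_{ij}$ and $h_u=h_i$. Each word in which every letter $i$ occurs $k_i$ times comes from exactly $k!=\prod_ik_i!$ orderings of $V_k$. Therefore
\begin{equation}\label{coefficient}
f_k=\sum_{(v_1,\dots,v_m)}q_{v_1v_2}\cdots q_{v_{m-1}v_m}\Big(\frac{q_{v_mv_1}}m+\alpha^2h_{v_1}h_{v_m}\Big),
\end{equation}
where the sum is over all orderings of $V_k$. The first term counts directed Hamiltonian cycles, and the second counts directed Hamiltonian paths. When $k$ is the indicator of $S\subset\{1,\dots,n\}$, we write $f_S$ for $f_k$. If $|S|\ge2$, then $f_S$ does not depend on the $q_{ii}$.

\begin{lemma}\label{criteria}
Assume \eqref{normal}.
\begin{enumerate}
\item[(a)] If, for some choice of the $q_{ii}\ge0$, all $f_k$ are nonnegative, then $(G+\alpha c)^2$ is infinitely divisible.
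\item[(b)] If $(G+\alpha c)^2$ is infinitely divisible, then $f_S\ge0$ whenever $|S|\ge2$.
\item[(c)] There is an $\alpha_0\in[0,\infty]$ such that $(G+\alpha c)^2$ is infinitely divisible exactly when $|\alpha|\le\alpha_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{laplace} and \eqref{series},
\[
\log\psi_\alpha(\lambda)=-\frac12\sum_i\log\Big(1+\frac{\lambda_i}{\delta_i}\Big)
+\sum_{k\ne0}\frac{f_k}{2\,k!\,\delta^k}\Big(\prod_i\Big(1+\frac{\lambda_i}{\delta_i}\Big)^{-k_i}-1\Big).
\]
The first term is the logarithm of the Laplace transform of a vector of independent gamma variables. The coefficients in the second are nonnegative and summable, so it is the logarithm of the Laplace transform of a compound Poisson law.

(b) The L\'evy--Khintchine formula on $[0,\infty)^n$ gives
$-\log\psi_\alpha(\lambda)=b\cdot\lambda+\int(1-e^{-\lambda\cdot x})\,\nu(dx)$ with $\nu\ge0$.
Hence $\prod_{i\in S}(-\partial_{\lambda_i})F\ge0$ on $(0,\infty)^n$. Since $-\partial_{\lambda_i}=z_i^2\partial_{z_i}$, also $\prod_{i\in S}\partial_{z_i}F\ge0$. This derivative annihilates $\sum_i\log z_i$. Letting $z\to0$ in \eqref{series} gives $f_S\ge0$.

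(c) By (a), infinite divisibility holds at $\alpha=0$. Suppose it holds at $\alpha$, and let $\beta^2=t\alpha^2$ with $0\le t\le1$. By \eqref{laplace}, $\psi_\beta=\psi_0^{1-t}\psi_\alpha^t$, so it holds at $\beta$. Finally, infinite divisibility is preserved under weak limits.
\end{proof}

\section{An inequality for Hamiltonian paths and cycles}

This section is purely combinatorial. Let $V$ be a set of $m$ vertices, with weights $q_{uv}=q_{vu}\ge0$ on pairs of distinct vertices. Let $P,N$ be disjoint nonempty subsets of $V$; they need not cover $V$. Summing over orderings of $V$, define
\[
C=\frac1m\sum q_{v_1v_2}\cdots q_{v_{m-1}v_m}q_{v_mv_1},\qquad
X_{IJ}=\sum_{v_1\in I,\ v_m\in J}q_{v_1v_2}\cdots q_{v_{m-1}v_m}.
\]
Thus $C$ is the total weight of directed Hamiltonian cycles, and $X_{IJ}=X_{JI}$ is the total weight of directed Hamiltonian paths from $I$ to $J$.

\begin{proposition}\label{ham}
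Suppose $q_{uv}\ge1$ for all $u\in P$ and $v\in N$. Then
\begin{equation}\label{key}
2X_{PN}\le2\kappa C+X_{PP}+X_{NN}
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\kappa=1$, and $q_{uv}\ge1$ for all distinct $u,v\in P$.
\item[(b)] $\kappa$ is a positive integer, and every set of $\kappa+1$ vertices of $P$ contains a pair with $q_{uv}\ge3$.
\end{enumerate}
\end{proposition}

The constant does not depend on $m$, which is what allows us to treat all coefficients $f_k$ at once. If $m=2$, then \eqref{key} reads $2q\le2\kappa q^2$ with $q\ge1$. So we assume $m\ge3$.

\subsection{Proof of (a)}

Split the weights among parallel coloured edges. Each pair in $P\times N$ gets a red edge of weight $1$. Each pair inside $P$ gets a blue edge of weight $1$. Every pair gets a black edge carrying its remaining weight. Then $C$ and $X_{IJ}$ are sums over coloured cycles and paths, where the weight $\omega$ is the product of the edge weights.

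For a coloured directed Hamiltonian cycle, let $M$ be the number of red steps from $P$ to $N$, and let $B$ be the number of blue steps. Deleting one such step gives
\[
C=\sum\omega,\qquad X_{PN}=X_{NP}=\sum\omega M,\qquad X_{PP}=\sum\omega B,
\]
where the sums are over these cycles.

Now take a cycle with an ordered pair of distinct red steps $u\to v$ and $u'\to v'$ from $P$ to $N$. Deleting them leaves two arcs, $v\cdots u'$ and $v'\cdots u$. Reverse the second arc, and join $u'$ to $u$ by a blue edge. This gives the path $v\cdots u'\,u\cdots v'$. This classical switch is a weight-preserving bijection onto the Hamiltonian paths from $N$ to $N$ with one marked blue edge. The new path has $B+1$ blue edges, so
\[
X_{NN}\ge\sum\omega\,\frac{M(M-1)}{B+1}.
\]
Since $B$ and $M$ are integers,
\[
2+B+\frac{M(M-1)}{B+1}-2M=\frac{(B+1-M)(B+2-M)}{B+1}\ge0 .
\]
Multiplying by $\omega$ and summing proves (a). \qed

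\subsection{Proof of (b)}

Let $H$ be the graph on $P$ whose edges are the pairs with $q_{uv}\ge3$. Then $\iota(H)\le\kappa$. Give each pair in $P\times N$ a red edge of weight $1$, each edge of $H$ a blue edge of weight $3$, and every pair a black edge carrying its remaining weight.

We first sum over the red edges, which turns \eqref{key} into an inequality between three families of forests. We then prove that inequality by expanding a square.

\paragraph{Step 1: ports and forests.}
To avoid symmetry factors, give each vertex two distinguishable \emph{ports}. An edge $uv$ must now be attached to one port of $u$ and one port of $v$, and each port may be used at most once. Every coloured Hamiltonian path or cycle can be attached to ports in exactly $2^m$ ways. So all terms of \eqref{key} are multiplied by $2^m$.

A \emph{forest} is a set $\sigma$ of black and blue edges, attached to ports, which partitions $V$ into paths whose end vertices all lie in $P\cup N$. Paths with a single vertex are allowed. The weight $\omega(\sigma)$ is the product of the edge weights. We call the paths \emph{pieces}. Each piece has exactly two unused, or \emph{free}, ports, and we call these two ports \emph{partners}. According to where its free ports lie, a piece has type $PP$, has type $NN$, or is \emph{mixed}. Let $a(\sigma)$ be the number of pieces of type $NN$.

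Fix $D\ge1$. Let $\Sigma_-,\Sigma_0,\Sigma_+$ be the sets of forests with $D$ free $N$-ports and, respectively, $D-2$, $D$, $D+2$ free $P$-ports. Put
\[
\gamma_a=\frac{4^a(a!)^2}{(2a)!}.
\]
This sequence is increasing, since $\gamma_{a+1}/\gamma_a=(2a+2)/(2a+1)$.

\paragraph{Step 2: summing over the red edges.}
Let $a=a(\sigma)$. The number of ways to complete $\sigma$ with red edges is as follows.
\[
\begin{array}{c|l|l}
\sigma\text{ in}&\text{directed Hamiltonian completion}&\text{number}\\ \hline
\Sigma_0&\text{path from $P$ to $N$}&\gamma_a\,D!\\
\Sigma_0&\text{cycle}&2\gamma_a\,(D-1)!\\
\Sigma_-&\text{path from $N$ to $N$}&\gamma_a\,(D-1)!\\
\Sigma_+&\text{path from $P$ to $P$}&\gamma_{a+1}\,(D+1)!
\end{array}
\]
Indeed, along a completed path the pieces of types $PP$ and $NN$ must alternate. The starting set determines which type comes first, and each of these pieces has two possible orientations. The $D-2a$ mixed pieces can be inserted anywhere in the sequence, and their orientations are then forced. In the three path cases there are $a$, $a-1$ and $a+1$ pieces of type $PP$. The counts are therefore
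\[
(a!)^2\,2^{2a}\frac{D!}{(2a)!},\qquad
a!\,(a-1)!\,2^{2a-1}\frac{(D-1)!}{(2a-1)!},\qquad
a!\,(a+1)!\,2^{2a+1}\frac{(D+1)!}{(2a+1)!},
\]
which agree with the table. A cycle completing $\sigma\in\Sigma_0$ has $D$ red edges. Deleting one gives a bijection between undirected cycles with a marked red edge and paths from $P$ to $N$. Each cycle has two directions, and this gives the remaining row.

Put
\[
S_-=\sum_{\tau\in\Sigma_-}\omega(\tau)\gamma_{a(\tau)},\qquad
S_0=\sum_{\sigma\in\Sigma_0}\omega(\sigma)\gamma_{a(\sigma)},\qquad
S_+=\sum_{\rho\in\Sigma_+}\omega(\rho)\gamma_{a(\rho)+1}.
\]
These depend on $D$. Deleting the red edges from any Hamiltonian path from $P$ to $N$ leaves a forest in $\Sigma_0$ for some $D\ge1$. Thus, summing over $D\ge1$,
\begin{align*}
2^mX_{PN}&=\sum D!\,S_0,& 2^mC&\ge2\sum(D-1)!\,S_0,\\
2^mX_{NN}&\ge\sum(D-1)!\,S_-,& 2^mX_{PP}&\ge\sum(D+1)!\,S_+ .
\end{align*}
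It therefore suffices to prove, for each $D$, that
\begin{equation}\label{forest}
(2D-4\kappa)S_0\le S_-+D(D+1)S_+ .
\end{equation}
This is trivial for $D\le2$, so let $D\ge3$.

\paragraph{Step 3: joining ports.}
Call two free $P$-ports $s,t$ of a forest $\sigma$ \emph{joinable} if they are not partners and their vertices are adjacent in $H$. This is exactly the condition under which a blue edge between them can be added to give a forest, which we denote by $\sigma+st$. We have
\begin{equation}\label{join}
\omega(\sigma+st)=3\omega(\sigma),\qquad a(\sigma)\le a(\sigma+st)\le a(\sigma)+1 .
\end{equation}
Let $d_\sigma(s)$ be the number of ports joinable to $s$. We claim that
\begin{equation}\label{carowei}
\sum_s\frac1{d_\sigma(s)+2}\le\kappa ,
\end{equation}
where the sum is over the free $P$-ports of $\sigma$.

Consider the graph on these ports in which two ports are adjacent if they are joinable or are partners. The degree of $s$ is at most $d_\sigma(s)+1$. Two free ports of the same vertex are partners. So the ports in an independent set lie at distinct vertices, no two of which are adjacent in $H$, and there are at most $\kappa$ of them. Now \eqref{carowei} follows from the Caro--Wei bound \cite{AS}: every graph has an independent set of size at least $\sum_s1/(\deg s+1)$. (Order the vertices at random, and keep those that precede all their neighbours.)

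\paragraph{Step 4: a square.}
Let $\phi(r)=1/(r+\frac32)$. If $e=st$ is a blue edge of $\tau\in\Sigma_-$, then $\tau-e\in\Sigma_0$, and we define
\[
y(\tau,e)=\frac{\gamma_{a(\tau-e)}}{3\gamma_{a(\tau)}}\Big(\phi\big(d_{\tau-e}(s)\big)+\phi\big(d_{\tau-e}(t)\big)\Big).
\]
With $e$ ranging over the blue edges of $\tau$, expand
\begin{equation}\label{square}
0\le\sum_{\tau\in\Sigma_-}\omega(\tau)\gamma_{a(\tau)}\Big(1-\sum_ey(\tau,e)\Big)^2=S_--2T_1+T_2+T_3 .
\end{equation}
Here $T_1,T_2,T_3$ are the sums over $\tau$, with weights $\omega(\tau)\gamma_{a(\tau)}$, of
\[
\sum_ey(\tau,e),\qquad\sum_ey(\tau,e)^2,\qquad\sum_{e\ne e'}y(\tau,e)\,y(\tau,e'),
\]
respectively. The last sum is over ordered pairs. Inequality \eqref{forest} follows from \eqref{square} once we prove
\begin{equation}\label{two}
2T_1-T_2\ge(2D-4\kappa)S_0\qquad\text{and}\qquad T_3\le D(D+1)S_+ .
\end{equation}

\paragraph{Step 5: the first inequality in \eqref{two}.}
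The pairs $(\tau,e)$ correspond bijectively to forests $\sigma=\tau-e\in\Sigma_0$ with a chosen unordered joinable pair. Write $d=d_\sigma(s)$. By \eqref{join}, the monotonicity of $\gamma$, and $(x+x')^2\le2x^2+2x'^2$,
\[
T_1=\sum_{\sigma\in\Sigma_0}\omega(\sigma)\gamma_{a(\sigma)}\sum_sd\,\phi(d),\qquad
T_2\le\frac23\sum_{\sigma\in\Sigma_0}\omega(\sigma)\gamma_{a(\sigma)}\sum_sd\,\phi(d)^2 .
\]
For every $d\ge0$,
\[
\phi(d)-\frac1{d+2}=\frac{\phi(d)}{2d+4}\ge\frac{\phi(d)^2}3 .
\]
There are $D$ ports $s$, so \eqref{carowei} gives
\[
\sum_s2d\Big(\phi(d)-\frac{\phi(d)^2}3\Big)\ge\sum_s\frac{2d}{d+2}=2D-4\sum_s\frac1{d+2}\ge2D-4\kappa .
\]
This proves the first inequality.

\paragraph{Step 6: the second inequality in \eqref{two}.}
Given $(\tau,e,e')$, let $\rho=\tau-e-e'\in\Sigma_+$. By \eqref{join},
\[
\omega(\tau)=9\omega(\rho),\qquad
\frac{\gamma_{a(\rho+e)}\,\gamma_{a(\rho+e')}}{\gamma_{a(\tau)}}\le\gamma_{a(\rho+e)}\le\gamma_{a(\rho)+1}.
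\]
Multiplying out $y(\tau,e)y(\tau,e')$ amounts to choosing one port $s$ of $e$ and one port $s'$ of $e'$. Hence
\begin{equation}\label{T3}
T_3\le\sum_{\rho\in\Sigma_+}\omega(\rho)\gamma_{a(\rho)+1}\sum_{s\ne s'}J(s,s'),
\end{equation}
where $(s,s')$ ranges over ordered pairs of distinct free $P$-ports of $\rho$, and
\[
J(s,s')=\sum_{(t,t')\in R}\phi\big(d_{\rho+s't'}(s)\big)\,\phi\big(d_{\rho+st}(s')\big).
\]
Here $R$ is the set of pairs $(t,t')$ such that $s,t,s',t'$ are distinct free $P$-ports of $\rho$ and the blue edges $st$ and $s't'$ can be added together to give a forest.

Fix $\rho,s,s'$ with $R$ nonempty. Let $U$ and $U'$ be the sets of first and second coordinates occurring in $R$. View $R$ as a bipartite graph between $U$ and a disjoint copy of $U'$. The degrees of $t\in U$ and $t'\in U'$ are
\[
r_t=d_{\rho+st}(s'),\qquad r'_{t'}=d_{\rho+s't'}(s).
\]
They lie between $1$ and $D-1$. Put $j=2$ if $s$ and $s'$ are partners in $\rho$, and $j=1$ otherwise. We claim that
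\begin{equation}\label{dense}
|U|\le r'_{t'}+j\quad(t'\in U'),\qquad |U'|\le r_t+j\quad(t\in U).
\end{equation}

Fix $t'\in U'$, and let $s^*$ be the partner of $s$ in $\rho$. Every $t\in U$ is different from $s$, $s'$ and $s^*$, and its vertex is adjacent in $H$ to that of $s$. So $t$ can fail to be joinable to $s$ in $\rho+s't'$ for only two reasons: either $t=t'$, or $t$ is the partner of $s$ in $\rho+s't'$. Each reason excludes at most one $t$. Now suppose $s'\ne s^*$. If $t'=s^*$, the first reason cannot occur. If $t'\ne s^*$, then the partner of $s$ is still $s^*$, and the second cannot occur. This proves the first half of \eqref{dense}. The second half is symmetric.

Set
\[
\beta_1=\frac{D-1}{D+1},\qquad \beta_2=\frac{D-1}D .
\]
Since $(r+\frac32)^2\ge(r+1)(r+2)$, for $1\le r\le D-1$ and $j=1,2$ we have
\[
r\,\phi(r)^2\le\frac r{(r+1)(r+2)}\le\frac{\beta_j}{r+j}.
\]
By the Cauchy--Schwarz inequality and \eqref{dense},
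\[
J(s,s')^2\le\Big(\sum_{t'\in U'}r'_{t'}\,\phi(r'_{t'})^2\Big)\Big(\sum_{t\in U}r_t\,\phi(r_t)^2\Big)
\le\frac{\beta_j|U'|}{|U|}\cdot\frac{\beta_j|U|}{|U'|}=\beta_j^2 .
\]
There are $D+2$ choices of $s$. For each there are $D+1$ choices of $s'$, at most one of which is the partner of $s$. Since $\beta_1\le\beta_2$, writing $L=D(D+1)$ we obtain
\[
\sum_{s\ne s'}J(s,s')\le(D+2)(D\beta_1+\beta_2)=(L-2)\Big(1+\frac1L\Big)<L .
\]
Together with \eqref{T3}, this proves the second inequality in \eqref{two}. Hence \eqref{forest} holds, and (b) is proved. \qed

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Upper bounds.} Suppose $(G+\alpha c)^2$ is infinitely divisible, and let $i\in P$ and $j\in N$. If $q_{ij}>0$, Lemma~\ref{criteria}(b) gives
\[
0\le f_{\{i,j\}}=q_{ij}^2+2\alpha^2h_ih_jq_{ij},
\]
so $\alpha^2\le1/(2w_{ij})$. If $q_{ij}=0$, let $S$ be the vertex set of a shortest path from $i$ to $j$ in the graph in \eqref{normal}. This is an induced path with at least three vertices. It has no Hamiltonian cycle, and its only Hamiltonian paths are itself and its reversal. So $f_S$ is a positive multiple of $\alpha^2h_ih_j$, which forces $\alpha=0$. Thus $\alpha_0^2\le1/(2w)$ if $w<\infty$, and $\alpha_0=0$ if $w=\infty$.

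\smallskip
\emph{Lower bounds.} Let $w<\infty$. Replacing $c$ by $-c$ exchanges $P$ and $N$ and does not change $\alpha_0$. So in (ii) we may assume $\kappa=\kappa_P$, and in (iii) we may assume that the hypothesis concerns $P$. Choose
\[
q_{ii}=3h_i^2/w .
\]
We check the condition of Lemma~\ref{criteria}(a). Fix $k\ne0$ and let $m=|V_k|$. We again write $P,N$ for the subsets of $V_k$ on which $h$ is positive and negative. If one of them is empty, every term in \eqref{coefficient} is nonnegative.

Otherwise, let $g_u=|h_u|$ if $h_u\ne0$, and $g_u=1$ if $h_u=0$. Define weights on $V_k$ by
\[
\widehat q_{uv}=\frac{w\,q_{uv}}{g_ug_v}.
\]
If $C$ and $X_{IJ}$ are computed with the weights $\widehat q$, then \eqref{coefficient} becomes
\begin{equation}\label{rescaled}
f_k=w^{-m}\Big(\prod_{u\in V_k}g_u^2\Big)\Big[C+\alpha^2w\,(X_{PP}+X_{NN}-2X_{PN})\Big].
\end{equation}
If $u,v\in P\cup N$ are copies of distinct indices $i,j$, then $\widehat q_{uv}=w/w_{ij}$. In particular $\widehat q\ge1$ on $P\times N$. If they are copies of the same index, then $\widehat q_{uv}=3$.

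Take any $\kappa+1$ vertices of $V_k$ lying in $P$. Either two are copies of the same index, or they are copies of $\kappa+1$ distinct indices, which do not form a loose set. In both cases some pair has $\widehat q_{uv}\ge3$. By Proposition~\ref{ham}(b), the bracket in \eqref{rescaled} is nonnegative when $\alpha^2=1/(2\kappa w)$. This holds for every $k$, so Lemma~\ref{criteria} gives $\alpha_0^2\ge1/(2\kappa w)$. This proves (ii), and (i) follows.

Under the hypothesis of (iii), $\widehat q_{uv}\ge1$ for all distinct $u,v\in P$. By Proposition~\ref{ham}(a), the bracket is nonnegative when $\alpha^2=1/(2w)$. Together with the upper bound, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
We have
\[
x^TAx\ge\sum_{i=1}^p\Big(4(x_i-x_{p+i})^2+2x_i^2-x_{p+i}^2\Big),
\]
and the form $6x^2-8xy+3y^2$ is positive definite. So $A$ is positive definite, and it clearly satisfies \eqref{normal}.

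The vector $h=A\one$ equals $2$ on $P=\{1,\dots,p\}$ and $-1$ on $N=\{p+1,\dots,2p\}$. We have $q_{ij}=4$ between $P$ and $N$, $q_{ij}=24$ on the edges of $H$, and $q_{ij}=0$ for all other pairs. Hence $w=1/2$. On the edges of $H$ we have $w_{ij}=1/6=w/3$, and $w_{ij}=\infty$ for the other pairs within a sign class. Thus $\kappa_P=\iota(H)$ and $\kappa_N=p$, so $\kappa=\iota(H)$. Theorem~\ref{main}(ii) gives $\alpha_0^2\ge1/\kappa$.

For the converse, let $S$ consist of an independent set of $H$ of size $\kappa$, together with any $\kappa$ elements of $N$. It induces the complete bipartite graph $K_{\kappa,\kappa}$ with all weights equal to $4$. Only the $2(\kappa!)^2$ alternating orderings contribute to \eqref{coefficient}, and so
\[
f_S=2(\kappa!)^2\,4^{2\kappa-1}\Big(\frac4{2\kappa}-2\alpha^2\Big)=(\kappa!)^2\,4^{2\kappa}\Big(\frac1\kappa-\alpha^2\Big).
\]
By Lemma~\ref{criteria}(b), $\alpha_0^2\le1/\kappa$.
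\end{proof}

\begin{proof}[Proof of Corollary~\ref{hard}]
Given a graph $H$ and a positive integer $r$, let $A$ and $G$ be as in Theorem~\ref{graph}. The vector $\sqrt r\,G$ has the rational covariance matrix $rA^{-1}$, which can be computed in polynomial time. The vector
\[
(\sqrt r\,G+\one)^2=r\,(G+r^{-1/2}\one)^2
\]
is infinitely divisible if and only if $\iota(H)\le r$. Deciding this inequality is coNP-complete \cite{Ka}.

Zuckerman \cite{Zu}, building on H\aa stad \cite{Ha}, proved that for every $\varepsilon>0$ it is NP-hard to approximate the clique number of a graph on $p$ vertices within a factor $p^{1-\varepsilon}$. By complementation, the same holds for the independence number. Since $\alpha_0^{-2}=\iota(H)$, and $(2p)^{1-\varepsilon}\le p^{1-\varepsilon/2}$ for large $p$, the second assertion follows.
\end{proof}

\paragraph{A remark on the constants.}
The hypothesis $w_{ij}\le w$ in Theorem~\ref{main}(iii) cannot be weakened to $w_{ij}\le w/t$ for any $t\in(0,1)$. Take $n=4$ and $h=(1,1,-1,-1)$. Let $q_{ij}=1$ between $P$ and $N$, $q_{12}=t$ and $q_{34}=0$. Let the diagonal entries of $A$ equal $4$, and put $c=A^{-1}h$. Then $w=1$, $w_{12}=1/t$, and
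\[
f_{\{1,2,3,4\}}=2-\alpha^2(8-4t).
\]
Hence $\alpha_0^2\le1/(4-2t)<1/(2w)$. The same example shows that the number $3$ in the definition of a loose set cannot be replaced by a number less than $1$. I do not know whether it can be replaced by $1$.

\end{document}
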